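\documentclass[onecolumn,amsmath,amssymb,nofootinbib,11pt]{revtex4-2}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vw}{v_{\mathrm{w}}}
\begin{document}

\title{Which dark forces can the Higgs field feel?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgs doublets in a multiplet of a dark gauge group can shift the $W$ mass and generate seesaw neutrino masses at tree level, while a finite remnant of the group stabilizes dark matter. The minimal choice reported for this mechanism has five such doublets. We decide for every compact connected group and every irreducible multiplet whether the mechanism can be realized. It fails only for one-dimensional multiplets and for the doublet and triplet of $SU(2)$. In all other cases we construct a renormalizable model and prove that its vacuum is the global minimum. The least number of dark-charged doublets is four for $SU(2)$, three for semisimple groups, and two in general. With four doublets and fermion dark matter at a TeV, direct detection limits the $W$-mass shift more tightly than the $W$-mass measurement does.
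\end{abstract}

\maketitle

\section{Motivation}

Neutrino mass and dark matter both call for new fields, and a dark gauge symmetry may organize the two sets of fields together. Dong, Loi, and Huong \cite{DLH} observed that if Higgs doublets carry the dark charge, the same symmetry breaking also moves the $W$ mass. They placed $m$ doublets in a multiplet of a dark $SU(2)$, broken by a single scalar $n$-plet with a chosen vacuum alignment. After going through $n=2,\dots,5$, they identified $n=m=5$ as the minimal model in which neutrino masses and the $W$-mass shift both arise at tree level.

Their target was the CDF value of $m_W$ \cite{CDF}, which CMS has not confirmed \cite{CMS}. The current average without CDF is $80362.5\pm7.7$ MeV, and the electroweak fit predicts $80355.8\pm6.1$ MeV \cite{Gfitter}. A heavy dark gauge boson mixing with $Z$ enters through $\Delta\rho=\rho-1=\alpha T$ \cite{PT},
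\be
\Delta m_W\simeq\frac{m_W c_W^2}{2(c_W^2-s_W^2)}\Delta\rho\simeq 57\ \mathrm{GeV}\times\Delta\rho,
\qquad \Delta m_W^{\rm exp}=7\pm10\ \mathrm{MeV}. \label{dmw}
\ee
We therefore keep the size of the shift free. We ask which dark groups support the mechanism, how many doublets it needs, and what dark matter searches say about the shift.

Let the dark gauge group $G'$ be compact and connected. All standard model fields, including the doublet $H$ that gives mass to the charged fermions, are $G'$ singlets. Add $m$ doublets $\Phi$ with $Y=1/2$, forming an irreducible representation $R$ of $G'$. All other new scalars and fermions are electroweak singlets. We call a renormalizable, anomaly-free model \emph{realistic} if it has the following properties at tree level.
\begin{enumerate}
\item[(a)] The global minimum of the potential has $\langle H\rangle\neq0$ and no massless physical scalar. It breaks $SU(2)_L\otimes U(1)_Y\otimes G'$ to $U(1)_Q\otimes P$, where $P\subset G'$ is finite and acts nontrivially on $\Phi$.
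\item[(b)] $\rho\neq1$.
\item[(c)] Neutrinos get Majorana masses from a seesaw whose Dirac mass comes from $\langle\Phi\rangle$.
\end{enumerate}
By (a), the lightest particle charged under $P$ is stable owing to a discrete gauge symmetry \cite{KW}, and no multiplet has to be added to supply it.\footnote{For simple $G'$ the converse also holds. An element of $P$ acting trivially on $\Phi$ is central. It then acts trivially on the gauge bosons, on the fermions coupled to leptons through $\Phi$, and on each irreducible multiplet with a vacuum value.} Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{A realistic model exists if and only if $m\geq2$ and the matrix group $R(G')$ is neither $SU(2)$ acting on a doublet nor $SO(3)$ acting on a triplet. When it exists, it does so for an open set of scalar couplings. The smallest $m$ is $4$ for $G'=SU(2)$, $3$ among semisimple groups, and $2$ among all groups.}
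\medskip

Section \ref{nec} proves necessity. Section \ref{mod} and Appendix \ref{appa} prove existence and display the three smallest models. Section \ref{dm} relates their $W$-mass shift to dark matter.

\section{\label{nec}Dark charge of the Higgs vacuum: a necessary condition}

Write the vacuum expectation values (vevs) as $\langle H^0\rangle=v/\sqrt2$ and $\langle\Phi^0\rangle=\mathbf{u}/\sqrt2$, with $\mathbf{u}\in\mathbb{C}^m$, $u=|\mathbf{u}|$, and $v^2+u^2=\vw^2=(246\ \mathrm{GeV})^2$. Let $T'_a$ be generators of $G'$, orthonormal in an invariant inner product. We absorb the dark gauge couplings into the fields $A'_a$ and put $\hat Z=gZ/2c_W$. If $G'$ has an abelian factor, its kinetic mixing with hypercharge is neglected.

The neutral vector bosons have mass terms and sources
\be
\mathcal L\supset\frac12\left(\vw^2\hat Z^2-2\hat Z\,d_aA'_a+A'_aK_{ab}A'_b\right)-2\hat ZJ_Z-A'_aJ'_a ,
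\ee
where $J_Z$ is the current of $T_3-s_W^2Q$, $J'_a$ is the current of $T'_a$, and
\be
d_a=\mathbf u^\dagger T'_a\mathbf u,\qquad K_{ab}=\sum_S\langle S\rangle^\dagger\{T'_a,T'_b\}\langle S\rangle .
\ee
The sum runs over all scalars, with a factor $1/2$ for real ones. The matrix $K$ is positive definite because $P$ is finite, and so is the full mass matrix because $v\neq0$. Integrating out first $A'$ and then $\hat Z$ gives, at zero momentum,
\be
\mathcal L_{\rm eff}=-\frac{2\rho}{\vw^2}\left(J_Z+\frac12d^TK^{-1}J'\right)^2-\frac12J'^TK^{-1}J',
\qquad 1-\frac1\rho=\frac{d^TK^{-1}d}{\vw^2}. \label{eff}
\ee
This is the familiar $Z$--$Z'$ mixing effect \cite{Langacker}, written for any group and without expanding in the vevs. It shows that $\rho\geq1$, and that (b) holds exactly when $d\neq0$.

Conditions (a) and (b) thus require an element $p\in P$ such that $R(p)\neq1$ and $R(p)\mathbf u=\mathbf u\neq0$. Three consequences follow.
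\begin{enumerate}
\item $R(p)$ has the eigenvalue 1 and another eigenvalue, so $m\geq2$.
\item If $G'$ is semisimple, then $\det R(p)=1$. At least two eigenvalues differ from 1, so $m\geq3$.
\item Suppose that $G'$ acts on $\Phi$ as $SU(2)$ with spin $j$, and take the third axis along $d$. Since $p$ fixes $\mathbf u$, it fixes $d$, so $R(p)=e^{i\theta T'_3}$. Since $d_3=\sum_kk|u_k|^2\neq0$, some component with weight $k\neq0$ has a vev, and $e^{ik\theta}=1$. For $j=1/2$ or $1$ the only nonzero weights are $\pm k$, which forces $R(p)=1$. Hence $j\geq3/2$ and $m\geq4$. For $G'=SU(2)$ and $m=4$ we must have $|k|=3/2$, so $P=Z_3$.
\end{enumerate}
This proves the necessity part of the theorem, whatever the singlet scalars and their alignment.

\section{\label{mod}Dark charge as a highest weight: realistic models}

To reach these bounds we need a quartic potential whose minimum keeps a nontrivial finite group and has $d\neq0$. We obtain one by aligning every singlet with its highest weight. The general construction comes first, followed by economical versions for $m=2,3,4$, whose fields are listed in Table \ref{tab}.

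Several ingredients have precedents. The breaking $SU(2)\to Z_3$ by a quartet appears in \cite{ChenNomura,BMN}. The multiplets of our $m=2$ model are those of Fraser, Ma, and Zakeri \cite{FMZ}, who also have an inverse seesaw. In their work dark matter stability rests on an imposed global $U(1)$; here the stabilizing parity is a gauge remnant. The $W$ mass in a dark $SU(2)\otimes U(1)$ model with an accidental parity was studied in \cite{G2HDM}. A recent abelian model \cite{HDD} combines a dark-charged doublet, $Z$--$Z'$ mixing, and a radiative inverse seesaw, with dark matter in separate multiplets.

\begin{table}[h]
\begin{tabular}{lccccc}
\hline\hline
 & $SU(2)_L\otimes U(1)_Y$ & \ \ $U(2)$\ \ & \ \ $SU(3)$\ \ & \ \ $SU(2)$\ \ & $SU(2)$ of \cite{DLH}\\
\hline
$\Phi$ & $(2,1/2)$ & $2_1$ & 3 & 4 & 5\\
$\eta$ & $(1,0)$ & $2_1$ & 3 & 4 & --\\
$\varphi$ & $(1,0)$ & $3_2$ & 6 & 3 (real) & 5\\
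$\xi$ & $(1,0)$ & $2_1$ & 3 & 4 & 5\\
$\xi^c$ & $(1,0)$ & $2_{-1}$ & $\bar3$ & -- & --\\
\hline
Residual group $P$ & & $Z_2$ & $Z_2$ & $Z_3$ & $Z_2$\\
New real scalars & & 18 & 30 & 27 & 30\\
\hline\hline
\end{tabular}
\caption{\label{tab}New multiplets in the smallest models. The fields $\xi,\xi^c$ are left-handed Weyl fermions in three families. Subscripts are dark $U(1)$ charges.}
\end{table}

\subsection{The model class with arbitrary $G'$}

Let $G'$ have rank $r$, and let $\omega_1$ be the highest weight of a representation $R$ allowed by the theorem. Then $R$ has a weight $\beta$ that is not an integer multiple of $\omega_1$. Indeed, if $R(G')$ has rank at least two, its weights are not collinear. If it has rank one, $R$ has spin $j\geq3/2$ and we take $\beta=(1-1/j)\,\omega_1$.

Complete $\omega_1$ to a basis $\omega_1,\dots,\omega_r$ of weight space consisting of highest weights of $G'$, and expand $\beta=\sum_ic_i\omega_i$. If some $c_i$ with $i\geq2$ is nonzero, replace that $\omega_i$ by $N\omega_i$ with an integer $N>|c_i|$. In either case,
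\be
\beta\notin\Gamma\equiv\mathbb Z\omega_1+\dots+\mathbb Z\omega_r. \label{lattice}
\ee

Introduce complex singlets $\varphi_i$ with highest weights $\omega_i$, and denote their unit highest-weight vectors by $e_i$. Put $\eta\equiv\varphi_1$. Add a singlet $\Delta$ with highest weight $2\omega_1$. With $d_a(x)=x^\dagger T'_ax$, define the quartic invariants
\be
I_{ij}=(\omega_i\cdot\omega_j)|\varphi_i|^2|\varphi_j|^2-d(\varphi_i)\cdot d(\varphi_j).
\ee
Our reference potential is $V_0=V_\varphi+V_H+V_\Delta$, where
\begin{align}
V_\varphi&=\sum_i\lambda_i\left(|\varphi_i|^2-w_i^2/2\right)^2+\sum_{i\leq j}\lambda_{ij}I_{ij},\label{Vphi}\\
V_H&=\lambda_H\left(|H|^2+|\Phi|^2-\vw^2/2\right)^2+\left|M_\Phi\Phi-\kappa\,H\otimes\eta\right|^2,\label{VH}\\
V_\Delta&=\lambda_\Delta\left(|\Delta|^2-w_\Delta^2/2\right)^2+\left|M_\Delta\Delta-\kappa_\Delta(\eta\otimes\eta)_{2\omega_1}\right|^2.
\end{align}
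All parameters are positive, $w\equiv w_1$, and $w_\Delta\equiv\kappa_\Delta w^2/(\sqrt2M_\Delta)$. The subscript $2\omega_1$ projects onto the representation of $\Delta$.

Appendix \ref{appa} proves that $V_0\geq0$, and that $V_0$ vanishes only on the gauge orbit of
\be
\langle\varphi_i\rangle=\frac{w_i}{\sqrt2}e_i,\quad
\langle\Delta\rangle=\frac{w_\Delta}{\sqrt2}e_1\otimes e_1,\quad
\langle H\rangle=\frac1{\sqrt2}\begin{pmatrix}0\\v\end{pmatrix},\quad
\langle\Phi\rangle=\frac uv\langle H\rangle\otimes e_1, \label{vac}
\ee
with $u/v=\kappa w/(\sqrt2M_\Phi)$. It also proves that all physical scalars are massive, and that $P$ is the finite subgroup of the maximal torus on which all $\omega_i$ are trivial. A weight is trivial on this group exactly when it lies in $\Gamma$. By (\ref{lattice}), the component of $\Phi$ with weight $\beta$ is charged under $P$, so (a) holds.

The special form of $V_0$ is only a starting point. As shown in the same appendix, (a) survives any sufficiently small change of all gauge-invariant renormalizable scalar couplings, including those absent from $V_0$.

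The real neutral fluctuation along $(H,\Phi)\propto(v,\mathbf u)$ is the only one that enters the first square of (\ref{VH}) at linear order, and it drops out of the second. It is therefore a mass eigenstate, with $m_h^2=2\lambda_H\vw^2$ and standard couplings to $W$ and the charged fermions. The other doublets can be made heavy by raising $M_\Phi$.

In the vacuum (\ref{vac}) we have $d=u^2\omega_1$. The matrix $K$ does not connect Cartan and root generators, and its Cartan block is
\be
K=(w^2+4w_\Delta^2+u^2)\,\omega_1\omega_1^T+\sum_{i\geq2}w_i^2\,\omega_i\omega_i^T .
\ee
Let $\omega^*$ be the vector defined by $\omega^*\cdot\omega_i=\delta_{1i}$. Then
\be
K^{-1}d=\frac{u^2\,\omega^*}{w^2+4w_\Delta^2+u^2},\qquad
1-\frac1\rho=\frac{u^4}{\vw^2\,(w^2+4w_\Delta^2+u^2)}. \label{rho}
\ee
This gives (b). The shift is independent of the group, of the representation, and of the scales $w_{i\geq2}$.

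Finally, add three families of fermions $\xi\sim R$ and $\xi^c\sim\bar R$. They are vectorlike and so free of anomalies. With $l$ the lepton doublets, their interactions are
\be
-\mathcal L\supset y_\nu(l\Phi)\xi^c+M\xi^c\xi+\tfrac12f\Delta^\dagger\xi\xi+\tfrac12f'\Delta\xi^c\xi^c+\mathrm{H.c.} \label{yuk}
\ee
Only the components $\xi_1,\xi_1^c$ along $e_1$ mix with the neutrinos. In the basis $(\nu,\xi_1^c,\xi_1)$ the mass matrix has the inverse seesaw form \cite{MV},
\be
\begin{pmatrix}0&m_D&0\\m_D^T&\mu'&M\\0&M^T&\mu\end{pmatrix},\qquad
m_D=\frac{y_\nu u}{\sqrt2},\quad \mu=\frac{fw_\Delta}{\sqrt2},\quad \mu'=\frac{f'w_\Delta}{\sqrt2}.
\ee
For $m_D,\mu,\mu'\ll M$ it yields
\be
m_\nu\simeq\Theta\,\mu\,\Theta^T,\qquad\Theta=m_D(M^T)^{-1}. \label{mnu}
\ee
When $f$ is invertible, $y_\nu$ can be chosen to reproduce any symmetric $m_\nu$. Thus (c) holds. Properties (b) and (c) persist near $V_0$ by continuity, which completes the proof of the theorem.

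\subsection{The model class with $m=2,3$}

Take $G'=U(2)$ for $m=2$ and $G'=SU(3)$ for $m=3$. Let $\Phi$ and $\eta$ be in the defining representation, and let $\varphi\to U\varphi U^T$ be a symmetric matrix. Choosing $\varphi_2=\varphi^*$ in the general construction gives $I_{11}=0$, $I_{12}=|\varphi\eta^*|^2$, and $I_{22}=2(\Tr\,\varphi^\dagger\varphi)^2-2\Tr[(\varphi^\dagger\varphi)^2]$. Since $\varphi$ transforms like $\Delta$, the latter can be dropped. We use
\begin{align}
V={}&V_H+\lambda_1(\eta^\dagger\eta-w^2/2)^2+\lambda_2(\Tr\,\varphi^\dagger\varphi-\Lambda^2/2)^2\nonumber\\
&+\lambda_3\left\{(\Tr\,\varphi^\dagger\varphi)^2-\Tr[(\varphi^\dagger\varphi)^2]\right\}+\lambda_4|\varphi\eta^*|^2-\epsilon\,(\eta^\dagger\varphi\eta^*+\mathrm{H.c.}). \label{V23}
\end{align}
At $\epsilon=0$, the $\lambda_3$ term makes $\varphi$ of rank one and the $\lambda_4$ term makes it orthogonal to $\eta$. The nonzero dark-charged vevs and the residual group are
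\be
\langle\eta_1\rangle=\frac w{\sqrt2},\quad\langle\Phi^0_1\rangle=\frac u{\sqrt2},\quad\langle\varphi_{mm}\rangle=\frac\Lambda{\sqrt2},\qquad
P=\{1,\ \mathrm{diag}(1,-\mathbf 1_{m-1})\}\cong Z_2 .
\ee
The shift is given by (\ref{rho}) with $w_\Delta=0$.

A small $\epsilon$ preserves $P$ by Appendix \ref{appa}. It gives a tadpole only to $\varphi_{11}$, which at $\epsilon=0$ is an unmixed field of squared mass $\lambda_3\Lambda^2+\lambda_4w^2/2$. Hence
\be
\langle\varphi_{11}\rangle=\frac{\epsilon\,w^2}{2\lambda_3\Lambda^2+\lambda_4w^2}+O(\epsilon^2).
\ee
Replacing $\Delta$ by $\varphi$ in (\ref{yuk}), we obtain (\ref{mnu}) with $\mu=f\langle\varphi_{11}\rangle$. For instance, $\Theta\sim10^{-3}$ and $\mu\sim50$ keV give $m_\nu\sim0.05$ eV.

A small $\epsilon$ is technically natural. Assign lepton number $L=-1$ to $\Phi$ and $\eta$, and $L=0$ to the other new fields. Then $\epsilon$ is the only coupling in (\ref{yuk}) and (\ref{V23}) that violates $L$. At $\epsilon=0$ the vacuum conserves $L+\omega^*\cdot T'$, so there is no Majoron.

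The $SU(3)$ gauge coupling is moreover asymptotically free. Writing $16\pi^2\,dg'/d\ln E=-b\,g'^3$, the gauge bosons, fermions, and scalars give $b=11-2-4/3=23/3$. For the quintet model of \cite{DLH} the same count gives $b=22/3-20-10=-68/3$.

\subsection{The model class with $m=4$}

For $G'=SU(2)$, we first explain why the field content of \cite{DLH} cannot reach $m=4$. It has one singlet scalar $n$-plet and fermions $\xi$ in the $m$-plet. For even $m$ the invariant bilinear form $C$ is antisymmetric, and there are two cases.
\begin{enumerate}
\item If $n$ is even, the singlet cannot couple to $\xi\xi$. The heavy mass matrix is a flavor matrix times $C$, and the seesaw gives $m_\nu\propto\mathbf u^TC\mathbf u=0$.
\item If $n$ is odd, the center of $SU(2)$ forbids terms in the potential that are odd in $\Phi$. The only renormalizable term that could violate $\Phi$ number is then $(H^\dagger\Phi)^TC(H^\dagger\Phi)$, which vanishes. Lepton number with $L(\Phi)=-1$ is a symmetry of the Lagrangian, so a Majorana mass implies a massless Majoron.
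\end{enumerate}
Five doublets are therefore minimal for that field content, for every $n$ and every alignment. One singlet of each type removes both obstacles.

Take a quartet $\eta$ and a real triplet $\varphi$. Label quartet components by their weight $k$, with $C_{kk'}=(-1)^{3/2-k}\delta_{k,-k'}$ and $\tilde\eta=C\eta^*$. The potential is
\begin{align}
V={}&\lambda_1(|\eta|^2-w^2/2)^2+\lambda_2\left[\tfrac94|\eta|^4-d(\eta)^2\right]+\lambda_3(\varphi^2-\Lambda^2)^2+|M_\varphi\varphi-\kappa_\varphi d(\eta)|^2\nonumber\\
&+\lambda_H\left(|H|^2+|\Phi|^2-\vw^2/2\right)^2+\left|M_\Phi\Phi-H\otimes(\kappa_+\eta+\kappa_-\tilde\eta)\right|^2, \label{V4}
\end{align}
with $\Lambda=3\kappa_\varphi w^2/(4M_\varphi)$ and real $\kappa_\pm$. Appendix \ref{appa} applies with $r=1$ and $\omega_1=3/2$. The global minimum has $P=Z_3$ and
\be
\langle\eta_{3/2}\rangle=\frac w{\sqrt2},\quad\langle\varphi\rangle=(0,0,\Lambda),\quad
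\langle\Phi^0_{\pm3/2}\rangle=\frac{u_\pm}{\sqrt2},\quad u_\pm=\pm\frac{\kappa_\pm vw}{\sqrt2M_\Phi}.
\ee
Here $d_3=\frac32(u_+^2-u_-^2)$ and $K_{33}=\frac94(w^2+u^2)$, so
\be
1-\frac1\rho=\frac{(u_+^2-u_-^2)^2}{\vw^2\,(w^2+u^2)}.
\ee

No partner $\xi^c$ is needed. The group $SU(2)$ has no perturbative anomaly, and the Witten anomaly \cite{Witten} is absent because $2\Tr\,T_3'^2=10$ is even for a quartet. The fermion interactions are
\be
-\mathcal L\supset y_\nu(l\Phi)^TC\xi+\tfrac12\xi^TC\,(M+f\varphi\cdot T')\,\xi+\mathrm{H.c.},
\ee
with $M$ antisymmetric and $f$ symmetric in flavor. Up to a sign, the pair $\xi_k\xi_{-k}$ has mass matrix $\mathcal M_k=M-kf\Lambda$. The neutrinos couple to $y_\nu(u_+\xi_{-3/2}-u_-\xi_{3/2})/\sqrt2$. Integrating out $\xi_{\pm3/2}$ gives
\be
m_\nu\simeq\frac{u_+u_-}{2}\,y_\nu\left[\mathcal M_{3/2}^{-1}+(\mathcal M_{3/2}^{-1})^T\right]y_\nu^T ,
\ee
which can be any symmetric matrix, already for $M=0$. In the limit $\kappa_-\to0$, lepton number is restored and $|d_3|$ reaches its maximum $3u^2/2$. Small neutrino masses are thus compatible with an unsuppressed $W$-mass shift.

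\section{\label{dm}Dark matter observables}

We consider spectra in which the lightest particle charged under $P$ is a fermion. It is a Dirac fermion for $m=4$ and a Majorana fermion for $m=2$, and the two cases behave very differently in direct detection. Relations between $\rho$ and dark matter scattering have been noted in other settings \cite{KOP,Agashe}.

\subsection{Dirac dark matter}

The following argument holds for any realistic $SU(2)$ model with $m=4$ whose dark fermions are quartets, whatever its singlet scalars. By Section \ref{nec}, $P=Z_3$. This symmetry forces $d_{1,2}=0$ and $K_{13}=K_{23}=0$. Equation (\ref{eff}) then gives $\Delta\rho=\rho\,d_3^2/(\vw^2K_{33})$, and its cross term becomes
\be
\mathcal L_{\rm eff}\supset-\frac{2\Delta\rho}{d_3}\,J'_{3\mu}J_Z^\mu . \label{cross}
\ee
The dark gauge coupling and the dark breaking scales enter only through $\Delta\rho$.

The only fermions charged under $Z_3$ are $\xi_{\pm1/2}$. They pair into Dirac fields with $T'_3=1/2$, and flavor mixing cannot change this value. For the lightest one, $\psi$, we have $J'_{3\mu}=\frac12\bar\psi\gamma_\mu\psi$. The vector charge of $J_Z$ in a nucleus with $Z$ protons and $N$ neutrons is $-\frac14[N-(1-4s_W^2)Z]$. For $m_\psi$ far above the nucleon mass $m_N$, the cross section per nucleon is therefore
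\be
\sigma^{\rm SI}=\frac{m_N^2(\Delta\rho)^2}{16\pi d_3^2}\left[\frac{N-(1-4s_W^2)Z}{N+Z}\right]^2 .
\ee
Scalar exchange can only increase the rate when $\psi$ and $\bar\psi$ are equally abundant, since its interference with (\ref{cross}) has opposite signs for the two. The squared bracket is $0.31$ for xenon, and $|d_3|\leq3u^2/2$. Thus
\be
\sigma^{\rm SI}\gtrsim2.6\times10^{-40}\ \mathrm{cm}^2\times(\Delta\rho)^2\,(\vw/u)^4 .
\ee

For heavy dark matter the LZ limit \cite{LZ} is approximately $3\times10^{-47}\ \mathrm{cm}^2\times(m_\psi/\mathrm{TeV})$ \cite{BMU}. If $\psi$ and $\bar\psi$ make up all of the dark matter, (\ref{dmw}) implies that the tree-level shift obeys
\be
\Delta m_W\lesssim20\ \mathrm{MeV}\times\frac{u^2}{\vw^2}\sqrt{\frac{m_\psi}{1\ \mathrm{TeV}}}. \label{bound}
\ee
For $m_\psi=1$ TeV and any $u$, this lies below the $2\sigma$ upper end of (\ref{dmw}), about 26 MeV. For $v=2u$ it is 4 MeV. The value $T\simeq0.145$ used in \cite{DLH} would require $m_\psi\gtrsim11\ \mathrm{TeV}\times(\vw/u)^4$.

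\subsection{Majorana dark matter}

In the $U(2)$ model the odd fermions $\xi_2,\xi_2^c$ receive Majorana masses from $\langle\varphi_{22}\rangle$. Let $\chi$ be the lightest mass eigenstate, and neglect the tiny $\epsilon$. The weights of $\xi_2,\xi_2^c$ are $\mp\omega_2/2$. By (\ref{rho}) they are orthogonal to $K^{-1}d$, so the cross term in (\ref{eff}) vanishes for these fields. Also, the radial mode $s$, defined by $\varphi_{22}=(\Lambda+s)/\sqrt2$, does not mix with the doublets in (\ref{V23}). Hence, for this potential, $\chi$ has no tree-level scattering on nuclei at zero momentum transfer, whatever the value of $\Delta\rho$. No bound like (\ref{bound}) arises.

The fermion candidate of \cite{DLH} needs a resonance to reach the observed abundance. A leading-order estimate indicates that $\chi$ does not. Take the lightest family to be unmixed, with $f=f'=\sqrt2\,y$ real. Then $m_\chi=|M-y\Lambda|$, and $\chi$ couples to $s$ as $\pm\frac12y\,s\bar\chi\chi$. Suppose that $y_\nu$ is small, that $m_s^2\ll m_\chi^2$, and that the other new states are too heavy to be produced. Annihilation is then of the secluded type \cite{PRV}, with (Appendix \ref{appb})
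\be
\sigma v_r(\chi\chi\to ss)\simeq\sigma_1v_r^2,\qquad\sigma_1=\frac{3y^4}{128\pi m_\chi^2}, \label{sv}
\ee
where $v_r$ is the relative velocity. The standard freeze-out approximation \cite{JKG}, with $x_f=25$ and $g_*=86$, gives
\be
\Omega_\chi h^2\simeq\frac{1.07\times10^9\ \mathrm{GeV}^{-1}\,x_f^2}{3\sigma_1\sqrt{g_*}\,M_{\rm Pl}}\simeq0.12\left(\frac{m_\chi}{y^2\times675\ \mathrm{GeV}}\right)^2 .
\ee

As an example, $y=0.8$, $\Lambda=0.7$ TeV, and $M=0.99$ TeV give $m_\chi=430$ GeV and about the observed abundance. The shift is set independently. For $u=100$ GeV, the choice $w=3.5$ TeV gives $\Delta m_W\simeq8$ MeV, while $w=1.2$ TeV would give $T\simeq0.145$.

A small coupling $|H|^2\,\Tr\,\varphi^\dagger\varphi$ mixes $s$ with the Higgs boson by an angle $\vartheta$ and lets it decay. For $\vartheta=10^{-3}$ and $m_s\simeq150$ GeV, the width of $s$ exceeds $10^{-9}$ GeV. This is far above the Hubble rate at freeze-out, $4\times10^{-16}$ GeV, so $s$ stays in equilibrium. With the nucleon scalar form factor $f_N\simeq0.3$, the induced cross section is
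\be
\sigma^{\rm SI}\simeq\frac{m_N^4f_N^2y^2\vartheta^2}{\pi\vw^2}\left(\frac1{m_h^2}-\frac1{m_s^2}\right)^2<10^{-49}\ \mathrm{cm}^2,
\ee
well below the LZ limit.

\section{Conclusion}

A dark-charged Higgs multiplet can give a tree-level $W$-mass shift, seesaw neutrino masses, and gauge-protected dark matter for every compact connected group and every irreducible representation, apart from one-dimensional representations and the doublet and triplet of $SU(2)$. The required vacuum is a global minimum on an open set of couplings. The five doublets of \cite{DLH} can be reduced to four with the same gauge group, to three with an asymptotically free $SU(3)$, and to two with $U(2)$. Each number is optimal in its class.

With four doublets and fermion dark matter, the $W$-mass shift sets a floor on the direct detection rate, and LZ already implies (\ref{bound}). With two doublets, the dark matter decouples from the neutral current at tree level and the shift is free of this bound.

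The theorem and the scattering results are tree-level statements, and the relic density is a leading-order estimate. We have not computed loop corrections or carried out a fit to collider and flavor data.

\appendix

\section{\label{appa}Vacuum structure}

Highest-weight vectors are known to maximize $|d(x)|$ at fixed norm \cite{DF}, and their orbit is cut out by quadrics, a result of Kostant (see \cite{Lichtenstein}). We prove directly the versions needed here.

We use one standard fact. If $t$ is a dominant Cartan vector, the largest eigenvalue of $t\cdot T'$ in the representation with highest weight $\omega_i$ is $t\cdot\omega_i$. If moreover $t\cdot\alpha>0$ for all positive roots $\alpha$, the corresponding eigenspace is spanned by $e_i$. The vector $\omega\equiv\sum_i\omega_i$ has this stronger property, because the $\omega_i$ are dominant and span weight space.

\emph{Global minimum.} Let $x_i$ be a unit vector along $\varphi_i$. A gauge transformation brings $d(x_i)$ into the dominant chamber. Applying the fact twice,
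\be
d(x_i)\cdot d(x_j)=x_j^\dagger[d(x_i)\cdot T']x_j\leq d(x_i)\cdot\omega_j=x_i^\dagger(\omega_j\cdot T')x_i\leq\omega_i\cdot\omega_j .
\ee
Hence $I_{ij}\geq0$ and $V_0\geq0$. Since $d(e_i)=\omega_i$, the potential vanishes at (\ref{vac}).

Conversely, let $V_0=0$. Then $|\varphi_i|^2=w_i^2/2$ and all $I_{ij}$ vanish, so $D=\sum_id(x_i)$ obeys $|D|=|\omega|$. Rotate $D$ into the dominant chamber. Then
\be
|D|^2=\sum_ix_i^\dagger(D\cdot T')x_i\leq D\cdot\omega\leq|D||\omega|=|D|^2 .
\ee
Both inequalities are equalities. The second gives $D=\omega$, and the first then gives $x_i=e^{i\theta_i}e_i$. A torus element removes the phases because the $\omega_i$ are linearly independent. The remaining squares fix $\Delta$ and $\Phi$ in terms of $\eta$ and $H$, and they fix $|H|$. An electroweak rotation brings the fields to (\ref{vac}).

\emph{Residual group.} The vev of $H$ leaves $U(1)_Q\otimes G'$. An element of $G'$ fixing every $e_i$ fixes $D=\omega$. The centralizer of this regular vector is the maximal torus. Thus $P$ consists of the torus elements on which all $\omega_i$ are trivial, and it is finite because $\Gamma$ has rank $r$. The vevs of $\Delta$ and $\Phi$ are built covariantly from those of $\eta$ and $H$, so they break nothing more.

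\emph{Scalar masses.} Each term of $V_0$ is nonnegative and vanishes in the vacuum. A zero mode of the full Hessian is therefore a zero mode of the Hessian of each term. The $\lambda_i$ terms exclude radial variations of $\varphi_i$, and phase variations are gauge modes. It remains to consider
\be
x_i=(1-|z_i|^2)^{1/2}e_i+z_i,\qquad z_i=\sum_{\gamma\neq\omega_i}z_{i,\gamma},
\ee
where $z_{i,\gamma}$ has weight $\gamma$. A zero mode must make the function
\be
F=\sum_{i,j}\frac{I_{ij}}{|\varphi_i|^2|\varphi_j|^2}=|\omega|^2-|D|^2
\ee
vanish at second order.

Normalize the root generators by $E_\alpha^\dagger=E_{-\alpha}$ and $[E_\alpha,E_{-\alpha}]=\alpha\cdot T'$. The Cartan part of $D$ is $\omega-\sum_{i,\gamma}(\omega_i-\gamma)|z_{i,\gamma}|^2$. Each positive root adds $2|\sum_ix_i^\dagger E_\alpha x_i|^2$ to $|D|^2$. Using $E_\alpha e_i=0$, we find to second order
\be
\frac F2=\sum_{i,\gamma}\omega\cdot(\omega_i-\gamma)\,|z_{i,\gamma}|^2-\sum_{\alpha>0}\Big|\sum_i(E_{-\alpha}e_i)^\dagger z_{i,\omega_i-\alpha}\Big|^2 .
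\ee
Every coefficient in the first sum is positive. Since $|E_{-\alpha}e_i|^2=\alpha\cdot\omega_i$, the Cauchy--Schwarz inequality bounds the $\alpha$ term of the second sum by $(\omega\cdot\alpha)\sum_i|z_{i,\omega_i-\alpha}|^2$. This is exactly the part of the first sum with $\gamma=\omega_i-\alpha$. So $F$ vanishes at this order only if
\be
z_i=\sum_{\alpha>0}c_\alpha E_{-\alpha}e_i ,
\ee
with $c_\alpha$ independent of $i$. That is the gauge variation generated by $\sum_{\alpha>0}(c_\alpha E_{-\alpha}-c_\alpha^*E_\alpha)$.

After subtracting a gauge mode we may thus assume $\delta\varphi_i=0$. The remaining squares then impose $\delta\Delta=0$, $\delta\Phi=(u/v)\,\delta H\otimes e_1$, and $\mathrm{Re}\,\delta H^0=0$. These are the three electroweak Goldstone modes. Hence all physical scalars are massive.

The same arguments cover (\ref{V23}) at $\epsilon=0$, where $\Delta$ is absent. They also cover (\ref{V4}), where $\varphi$ and $\Phi$ are again fixed by squares as covariant functions of $\eta$ and $H$.

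\emph{Nearby potentials.} This step is the usual slice argument for compact groups \cite{Michel}. Let $V$ be any gauge-invariant renormalizable potential with couplings close to those of $V_0$. The quartic part of $V_0$ is strictly positive away from the origin. So $V$ is bounded below, and its global minima lie in a fixed ball. On that ball $V$ is uniformly close to $V_0$, so the minima lie in a small tube around the vacuum orbit.

Every point of the tube is gauge equivalent to a point of a small disk normal to the orbit at (\ref{vac}). The group $U(1)_Q\otimes P$ preserves this disk and contains the stabilizer of each of its points. The Hessian of $V_0$ is positive definite on the disk, so $V$ is strictly convex there and has a unique minimum. By uniqueness, that minimum is fixed by $U(1)_Q\otimes P$. The global minimum of $V$ is therefore a single gauge orbit, with the same residual group and no massless physical scalar.

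\section{\label{appb}Annihilation amplitude}

Consider $\chi(p_1)\chi(p_2)\to s(k_1)s(k_2)$ with $m_s\to0$, in which limit the cubic coupling of $s$ vanishes. Let $c$ be the cosine of the scattering angle, and let $\mathsf u,\mathsf v$ be the incoming spinors. The $t$- and $u$-channel diagrams give, up to a phase,
\be
\mathcal A=y^2\sum_{i=1,2}\frac{\bar{\mathsf v}(2m_\chi-\slashed k_i)\mathsf u}{2p_1\cdot k_i}
\simeq\frac{y^2}{2m_\chi^2}\left(4m_\chi\bar{\mathsf v}\mathsf u-v_rc\,\bar{\mathsf v}\slashed k_1\mathsf u\right).
\ee
We used $\bar{\mathsf v}(\slashed k_1+\slashed k_2)\mathsf u=0$ and $p_1\cdot k_{1,2}\simeq m_\chi^2(1\mp v_rc/2)$. To leading order in $v_r$, the spin sums are
\be
\sum|\bar{\mathsf v}\mathsf u|^2=2m_\chi^2v_r^2,\qquad
\sum|\bar{\mathsf v}\slashed k_1\mathsf u|^2=8m_\chi^4,\qquad
\sum(\bar{\mathsf v}\slashed k_1\mathsf u)(\bar{\mathsf v}\mathsf u)^*=4m_\chi^3v_rc .
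\ee
Thus $\sum|\mathcal A|^2=y^4v_r^2(8-6c^2)$, whose angular average is $6y^4v_r^2$. Multiplying by $1/4$ for the initial spins, $1/2$ for identical final particles, and $1/(32\pi m_\chi^2)$ for flux and phase space gives (\ref{sv}).

\end{document}
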